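\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{Para}{Parapuzzle Theorem}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\WW}{\mathcal W}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}

\begin{document}

\title{Sharp a priori bounds for unicritical polynomials}
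\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Lyubich derived local connectivity of finitely renormalizable Julia sets of $z^d+c$ from a lower bound for the moduli of the Modified Principal Nest. We find the best such bound as a function of the degree, up to an absolute factor. On deep levels the moduli are at least a constant times $d^{-7/2}\sqrt{\log d}$, for every map, and this order is attained by non-real polynomials of Fibonacci type. We also show that the pieces of level $q$ shrink at the rate $\exp(-\kappa q/d)$, with $\kappa>0$ absolute.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $f:z\mapsto z^d+c$ be at most finitely renormalizable, with connected Julia set and only repelling cycles. Kahn and Lyubich \cite{KL2} showed that $J(f)$ is locally connected, extending the theorem of Yoccoz for $d=2$. They attach to $f$ a unicritical generalized polynomial-like (GPL) map and a nest of critical puzzle pieces $E^0\Supset E^1\Supset\cdots$, the Modified Principal Nest (see \S\ref{nest}). The heart of their result is that the moduli
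$$
 m_q=\mod\big(E^{q-1}\sm \overline{E^q}\big)
$$
have a positive lower bound.

These {\it a priori} bounds led to combinatorial rigidity \cite{AKLS}. Bounds of the same kind gave local connectivity for polynomials with several critical points \cite{KvS}, and parabolic cycles were recently allowed as well \cite{GP}. In these works the degree is fixed and the size of the bound is left unspecified. Precise information has been available for $d=2$, where the principal moduli grow \cite{L1}, and for real maps \cite{BKNS,LvS}. We determine the size of the bound for complex maps of all degrees.

\begin{ThmA}
There are absolute constants $\kappa,C>0$ with the following property. Let $g$ be a unicritical GPL map of degree $d\ge2$ whose Modified Principal Nest is defined down to a level $q\ge C\big(d+\log(2+1/m_1)\big)$. Then
$$
 m_q\ge \kappa\,\frac{\sqrt{\log d}}{d^{5/2}}\quad\text{if $q$ is even},\qquad
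 m_q\ge \kappa\,\frac{\sqrt{\log d}}{d^{7/2}}\quad\text{if $q$ is odd}.
$$
\end{ThmA}

Both estimates are optimal, the logarithm included.

\begin{ThmB}
There is an absolute constant $C$ such that for every sufficiently large $d$ there is a non-renormalizable polynomial $z^d+c$, with connected Julia set and only repelling cycles, which satisfies
$$
 m_q\le C\,\frac{\sqrt{\log d}}{d^{5/2}},\qquad m_{q+1}\le C\,\frac{\sqrt{\log d}}{d^{7/2}}
$$
for infinitely many even $q$.
\end{ThmB}

So the infimum of $\liminf_q m_q$ over the polynomials of degree $d$ considered in \cite{KL2} is comparable to $d^{-7/2}\sqrt{\log d}$ as $d\to\infty$.

Local connectivity comes from the shrinking of the pieces $E^q$ and of their pullbacks. They shrink much faster than the worst moduli would suggest.

\begin{ThmC}
There are absolute constants $\kappa,C>0$ such that for $q\ge q_1=\lceil C\log(2+1/m_1)\rceil$, the piece $E^q$ and all of its first landing domains have hyperbolic diameter in $E^0$ at most
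$$
 C\log d\cdot\exp\big(-\kappa(q-q_1)/d\big).
$$
\end{ThmC}

The order $1/d$ of this rate is also optimal: for real Fibonacci maps of large even degree, the distances from $0$ to consecutive closest returns have ratio $1-O(1/d)$ \cite{BKNS}.

\subsection{Techniques}

The argument of \cite{KL2} rests on the Quasi-Additivity Law and the Covering Lemma of \cite{KL1}, applied to maps whose degree is bounded by $d^{\,m}$ with $m>d^{23}$. We use neither of them, and we do not assume the bounds of \cite{KL2}. We follow the hyperbolic {\it area} of a piece instead. A passage through the critical point changes the area form by a Gauss--Bonnet defect of mass less than $2\pi$, whatever the degree. This defect, and the passage from area to extremal width, are the basis of Drach's recent proof of the Covering Lemma \cite{Dr}. The nest, its extensions, and the idea of using many disjoint iterates of a piece on a shallow level come from \cite{KL2}.

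In \S\ref{area sec} we average the defects over a binary tree of routes to the top level. Their sum becomes bounded by an absolute constant, and Theorem C follows.

The exponent in Theorem A arises as follows. Let $q$ be even. While $E^{q-1}$ travels to the top, $E^q$ passes through the critical point at most twice, which costs a factor $d^2$. If there is no time to spare, the combinatorics is of Fibonacci type. The image of $E^q$ is then almost a round disk, surrounded by one critical value for each level. In the coordinate $d\log z$ this disk has circumference $2\pi d$, and each critical value that appears in a new place pushes the others away by a multiple of $\log d$. So $K$ separate critical values can be felt only if $K\log d\lesssim d/K$. This gives a further factor $\sqrt{d/\log d}$ (\S\ref{bounds sec}). A central return on the next level costs one more factor $d$. In \S\ref{example sec} we realize this picture by making the closest returns of a Fibonacci map turn slowly around $0$.

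\subsection{Terminology and Notation}

A {\it disk} is a simply connected domain $U\subsetneq\C$. We write $\rho_U$ for the hyperbolic metric of a domain (curvature $-1$), $\om_U$ for its area form, and $\area_U$, $\diam_U$ for hyperbolic area and diameter. A {\it form} is a non-negative measurable area form $\nu$, extended by zero outside its domain, and $|\nu|$ is its mass. A map between disks is {\it $d$-fold} if it is conformally equivalent to $z^d:\D\to\D$. The annulus $1<|z|<R$ has modulus $(2\pi)^{-1}\log R$.

All constants $C,\kappa>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are absolute. In particular, they do not depend on $d$.

\section{Modified Principal Nest}\label{nest}

\subsection{The nest}

A {\it unicritical GPL map} is a map $g:\bigcup W_i\to V$, where the $W_i\Subset V$ are disjoint Jordan disks in a Jordan disk $V$, the branch $g:W_0\to V$ is $d$-fold with critical point $0$, and the other branches are conformal. {\it Pieces} of depth $n$ are the components of $g^{-n}(V)$. If two pieces meet, the deeper one lies in the other. A piece is {\it critical} if it contains $0$.

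Pulling a critical piece $X$ back along an orbit, from the first moment $t\ge0$ at which the orbit is in $X$, gives a {\it first landing domain} of $X$. It is mapped conformally onto $X$. {\it First return domains} are defined in the same way for orbits starting in $X$, with $t\ge 1$. The first return map to $X$ is again a unicritical GPL map, provided $0$ returns.

The Modified Principal Nest of \cite{KL2} begins with $E^0=V$. For $j\ge1$, $E^j$ is the critical pullback of $E^{j-1}$ under $g^{\tau_j}$, where
\begin{itemize}
\item for odd $j$, $\tau_j$ is the first return time of $0$ to $E^{j-1}$;
\item for even $j$, $\tau_j$ is the first moment at which the orbit of $0$ is in $E^{j-1}$ after having visited $E^{j-2}\sm E^{j-1}$.
\end{itemize}
In the notation of \cite{KL2}, $E^{2n}=V^n$ and $E^{2n+1}=W^n$. The nest may be finite, and all statements refer to the levels that exist. We put
$$
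 \psi_j=g^{\tau_j}:E^j\to E^{j-1},\qquad D_j=\tau_1+\dots+\tau_j=\text{depth of }E^j .
$$
An {\it excursion from $X$} is an orbit segment of positive length which begins and ends in $X$. We will often use the following remark.

\smallskip\noindent
(R) {\it If $g^\tau$ has degree $d$ on a critical piece $X$, then every excursion from $X$ has length at least $\tau$.}

\smallskip\noindent
Indeed, the pieces $g^tX$, $0<t<\tau$, are non-critical and shallower than $X$, so they miss $X$.

\subsection{Extensions}

The two lemmas of this subsection are essentially in \cite[\S2.4]{KL2}.

\begin{lem}\label{landing}
For odd $j$, each branch of the first landing map to $E^j$ extends to a conformal map onto $E^{j-1}$.
\end{lem}

\begin{proof}
A critical piece which is mapped onto $E^{j-1}$ by a positive iterate lies in $E^j$. So the pullbacks of $E^{j-1}$ before the landing are not critical.
\end{proof}

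For odd $k\le j$, let $E^j_k\Supset E^j$ be the critical piece of depth $D_j-\tau_k$. Thus $E^k_k=E^{k-1}$.

\begin{lem}\label{collar}
For $j\ge2$ we have $\tau_j\ge\tau_{j-1}$, with strict inequality if $j$ is even. If $k<j$ is odd, then $E^j_k\subset E^{j-1}$ and $g^{\tau_j}:E^j_k\to E^{j-1}_k$ is $d$-fold. In particular, $\psi_j$ is $d$-fold.
\end{lem}

\begin{proof}
We argue by induction on $j$. The inequality follows from the definition for even $j$ and from (R) for odd $j$. It gives the inclusion. For the degree it is enough to take the largest $k$. Let $Y_t\ni g^t(0)$, $0\le t\le\tau_j$, be the pullbacks of $E^{j-1}_k$. We must show that $Y_t$ is not critical for $0<t<\tau_j$.

Let $j$ be even, so that $E^{j-1}_k=E^{j-2}$. Put $\tau=\tau_{j-1}$, and let $N\tau$ be the moment of the first visit to $E^{j-2}\sm E^{j-1}$. Lemma \ref{landing} covers $t\ge N\tau$, and it follows that $Y_{N\tau}$ misses $E^{j-1}$. If $Y_t$ were critical for some $0<t<N\tau$, it would lie in $E^{j-2}$, so $t$ would be a multiple of $\tau$. Then $g^{N\tau-t}(0)\in Y_{N\tau}\cap E^{j-1}$, a contradiction.

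Let $j$ be odd, so that $k=j-2$. If $Y_t$ is critical, then $\tau_j-t\ge\tau_{j-1}\geq \tau_k$ by (R) applied to $E^{j-1}_k$. Hence $Y_t\subset E^{j-1}$, contrary to the definition of $\tau_j$.
\end{proof}

\subsection{Travel times}

Let $j\ge2$ be even. By (R), an excursion from $E^j$ lasts at least $\tau_j$, and it visits $E^{j-2}$ at the moments $0<\tau_{j-1}<\tau_j$. Thus
\begin{equation}\label{doubling}
 \text{an excursion from $E^j$ contains two consecutive excursions from $E^{j-2}$.}
\end{equation}

Call a level $j\ge2$ {\it strict} if $\tau_j>\tau_{j-1}$. Even levels are strict. If $j$ is not strict, then
\begin{equation}\label{nonstrict}
 E^j=\psi_{j-1}^{-1}(E^{j-1}),\qquad m_j=m_{j-1}/d .
\end{equation}
The {\it slack} of a strict level is $\si_j=\tau_j-D_{j-2}$. The next lemma is a puzzle analogue of the Fine--Wilf theorem on periods of words \cite{FW}.

\begin{lem}\label{slack}
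Let $j\ge3$ be strict, let $j'\in\{j-1,j-2\}$ be the preceding strict level, and put $t_j=D_{j-1}-D_{j'-2}$. Then $g^{t_j}(0)\in E^{j'-2}$ and
$$
 \si_j-\si_{j'}=\tau_j-t_j\ge0 .
$$
\end{lem}

\begin{proof}
The inclusion is clear, and the equality holds because $\tau_{j'}=\tau_{j-1}$. If $j'=j-1$, the critical orbit is in $E^{j-2}$ at the moments $\tau_{j-1}<\tau_j$, and (R) gives $\tau_j\ge\tau_{j-1}+\tau_{j-2}=t_j$.

Let $j'=j-2$. Then $j$ is even. Put $\tau=\tau_{j-1}=\tau_{j-2}$, and let $N\tau$ be the moment of the first visit to $E^{j-2}\sm E^{j-1}$. By \eqref{nonstrict}, $g^{(N+1)\tau}(0)\notin E^{j-2}$. Together with (R), this gives $\tau_j>2\tau$. The critical orbit is in $E^{j-3}$ at the moments $2\tau$ and $\tau_j$, so $\tau_j\ge2\tau+\tau_{j-3}=t_j$.
\end{proof}

Since $\si_2=\tau_2>0$, we obtain
\begin{equation}\label{times}
 \tau_j>D_{j-2}\ \text{ for strict } j,\qquad \tau_j>D_{j-3}\ \text{ for all } j\ge3 .
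\end{equation}
Call a strict level $j\ge3$ {\it tight} if $\si_j=\si_{j'}$, and {\it loose} otherwise. A loose level leaves some time to spare on all deeper levels.

\begin{lem}\label{spare}
Let $q$ be strict, let $p\le q$ be loose, and let $b$ be even with $4\le b\le p-10$. Then $g^t(0)\in E^b$ for some $t$ with
$$
 D_{q-1}-D_{b-4}\le t<T:=\tau_q+\tau_{q-1}.
$$
\end{lem}

\begin{proof}
The first return map to $E^b$ has the nest $E^b\Supset E^{b+1}\Supset\cdots$, with the same strict levels from $b+2$ on. Apply Lemma \ref{slack} to this map, so that time is counted in returns to $E^b$. Between the moments $t_p$ and $\tau_p$ the critical orbit makes an excursion from $E^{b+6}$. By \eqref{doubling}, it contains at least $8$ returns to $E^b$. So the new slack of level $q$ is at least $8$. This slack is the number of returns of the critical orbit to $E^b$ in the interval $(D_{q-1}-D_b,\,T]$. By (R), the fourth of these returns occurs no earlier than $D_{q-1}-D_b+4\tau_b\ge D_{q-1}-D_{b-4}$.
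\end{proof}

\section{Hyperbolic area and extremal width}

\subsection{The Gauss--Bonnet defect}

\begin{lem}[compare \cite{Dr}]\label{GB}
{\rm(i)} If $\psi:U\to U'$ is $d$-fold, then $\om_U=\psi^*(\om_{U'}+\nu)$ for a form $\nu$ on $U'$ with $|\nu|<2\pi$.

{\rm(ii)} If $S$ is a finite subset of a disk $U$, then $|\om_{U\sm S}-\om_U|=2\pi\,\#S$.
\end{lem}

\begin{proof}
(i) Take $\psi=z^d$. The form $\nu$ exists by symmetry, and $\nu\geq0$ by the Schwarz Lemma. Its mass is
$$
 \lim_{r\to1}4\pi\Big(\frac1d\,\frac{r^2}{1-r^2}-\frac{r^{2d}}{1-r^{2d}}\Big)=2\pi\Big(1-\frac1d\Big).
$$
(ii) Take $U=\D$. The Laplacian of $u=\log(\rho_{U\sm S}/\rho_U)$ is $\om_{U\sm S}-\om_U$. By reflection, $u$ vanishes to second order on $\partial\D$. Each puncture contributes $2\pi$ to Green's formula.
\end{proof}

A cluster of punctures costs no more than two punctures.

\begin{lem}\label{BP}
Let $S=S_1\cup\dots\cup S_N$ be a finite subset of a disk $U$. Let $A\subset U\sm S$ be a measurable set with $\dist(z,S_k)\gtrsim\diam S_k$ for all $z\in A$ and all $k$, in the Euclidean metric. Then $\area_{U\sm S}A\lesssim N+\area_UA$.
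\end{lem}

\begin{proof}
We use the Beardon--Pommerenke estimate (\cite{BP}, see also \cite{SV}): for every hyperbolic domain $\Om\subset\C$,
$$
 \rho_\Om(z)^{-1}\asymp\inf_{a,b\in\C\sm\Om,\ a\ne b}|z-a|\Big(1+\Big|\log\frac{|z-a|}{|a-b|}\Big|\Big).
$$
Form $S'$ by keeping in each $S_k$ at most two points which realize its diameter. Regard the points outside $U$ as one-point clusters. Given $a\ne b$ outside $U\sm S$, choose retained points $a',b'$ in their clusters with $|a'-b'|$ maximal. For $z\in A$ we have $|z-a'|\asymp|z-a|$ and
$$
 |a-b|/5\le|a'-b'|\lesssim|a-b|+|z-a| .
$$
So this replacement increases the expression above by at most a bounded factor. Hence $\rho_{U\sm S}\lesssim\rho_{U\sm S'}$ on $A$, and Lemma \ref{GB}(ii) applies to $S'$.
\end{proof}

\subsection{Widths and diameters}

For a set $Q$ compactly contained in a disk $P$, let $\WW(P,Q)$ be the infimum of the Dirichlet integrals of compactly supported functions on $P$ which equal $1$ on $Q$. If $Q$ is a Jordan disk, this is $1/\mod(P\sm\overline Q)$. The bottom of the spectrum of the hyperbolic plane is $1/4$, so
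\begin{equation}\label{gap}
 \area_PQ\le4\,\WW(P,Q).
\end{equation}
Also, $\WW$ is subadditive and does not change when holes are filled. Therefore:

\smallskip\noindent
(W) {\it If $Q$ lies in a union of $N$ closed hyperbolic balls of radius $2$, with its holes filled, then $\WW(P,Q)\lesssim N$.}

\begin{lem}\label{thin}
Let $Q'\subset P$ be disks. Let $\gamma$ be a path of $Q'$-length at most $\De$ which joins $z$ to a point at $P$-distance at least $1$ from $z$. Then the $1$-neighborhood of $\gamma$ in $Q'$ meets the unit $P$-ball about $z$ in a set of $P$-area $\gtrsim1/\De$. Consequently, if $\diam_{Q'}Q\le\De$, then
\begin{equation}\label{crude}
 \WW(P,Q)\lesssim1+\De\area_PQ' .
\end{equation}
\end{lem}

\begin{proof}
Take $P=\D$ and $z=0$. For $0.2\le t\le0.4$, let $z_t$ be the first point of $\gamma$ with $|z_t|=t$, and let $\de_t=\dist(z_t,\partial Q')$. By the Koebe theorem, $\int dt/\de_t\lesssim\De$. The Euclidean disk of radius $\de_t/3$ about $z_t$ lies in the neighborhood, and it meets the circle of radius $t$ in an arc of length $\gtrsim\de_t$. So the area is $\gtrsim\int\de_t\,dt\gtrsim1/\De$, by the Cauchy--Schwarz inequality.

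In \eqref{crude} we may assume that $\diam_PQ>2$. Apply the first assertion at each point of a maximal $2$-separated subset of $Q$, and use (W).
\end{proof}

\begin{lem}\label{pull}
Let $F:Q'\to U$ be a composition of at most five $d$-fold maps, and let $X\subset U$ be connected with $\diam_UX\le\De$.

{\rm(i)} Each component of $F^{-1}(X)$ has $Q'$-diameter $\lesssim\De+\log d$.

{\rm(ii)} Suppose that $X$ contains the critical values of $F$, that $Q'$ lies in a disk $P$, and that $\om_P\le F^*\nu$ on $Q'$ with $|\nu|\lesssim1$. Then $\diam_PF^{-1}(X)\lesssim\sqrt\De+\log d$.
\end{lem}

\begin{proof}
(i) It is enough to treat $F=z^d$. Enclose $X$ in a ball of radius $\De$. If this ball comes within distance $1$ of $0$, its preimage lies within distance $2\De+\log d+O(1)$ of $0$. Otherwise the inverse branches on the ball have bounded hyperbolic derivative.

(ii) Let $a,b\in X$. Uniformize $U$ by the strip $|\Im z|<\pi/2$ so that $a,b$ are real. The horizontal segments over $[a,b]$ with $|\Im z|<1/2$ join the unit balls about $a$ and $b$. By the Cauchy--Schwarz inequality, a set of them of positive measure have length $\lesssim\sqrt\De$ in the conformal metric with area form $\nu$. So one of these segments avoids the critical values and has all its lifts of $P$-length $\lesssim\sqrt\De$.

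Given $x,y\in F^{-1}(X)$, take the unit balls about $F(x)$, $F(y)$ and the critical values, and join them in a row by such segments. We get at most $13$ connected sets with connected union. By (i), every component of the preimage of one of them has $P$-diameter $\lesssim\sqrt\De+\log d$.

Suppose that a family of sets covers the critical value of a $d$-fold map, and that any two of its members are joined by a chain of at most $m$ members. Then the components of their preimages have the same property with $2m$ in place of $m$, because chains to the critical value lift to chains to the critical point. Hence $x$ and $y$ are joined by a chain of at most $13\cdot2^5$ components.
\end{proof}

\section{Area bounds and shrinking of the pieces}\label{area sec}

\subsection{Transport of area}

Write $\om_j=\om_{E^j}$, and let $\nu_j$ be the form on $E^{j-1}$ given by Lemma \ref{GB}(i) for $\psi_j$. Let $i\le p$ with $i$ even, and let $t\ge D_p-D_i$. At every point $z\in E^p$ with $g^tz\in E^i$,
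\begin{equation}\label{transport}
 \om_p\le(g^t)^*\om_i+\sum_{k=i+1}^p(g^{D_p-D_{k-1}})^*\nu_k+\sum_{D_p-D_i<s\le t}(g^s)^*\nu_{i+1}.
\end{equation}
Indeed, for $t=D_p-D_i$ this is an equality, obtained by climbing from $E^p$ to $E^i$. After that, use repeatedly that on a first return domain $Y$ of $E^i$ with return time $r$ we have $\om_i\le\om_Y\le(g^r)^*(\om_i+\nu_{i+1})$.

For a piece $X$ on which $g^T$ is defined, and a form $\om$, put
$$
 \|\om\|_{X,T}=\inf\{|\nu|:\ \om\le(g^T)^*\nu\ \text{ a.e.\ on }X\}.
$$
This quantity is monotone and subadditive in $\om$. If $g^T$ is at most $M$-to-one on $Z\subset X$, then $\int_Z\om\le M\|\om\|_{X,T}$. Pushing forward by $g^{T-t}$ shows that
$$
 \|(g^t)^*\nu\|_{X,T}\le\nu(g^tX),\qquad 0\le t\le T.
$$
Fix an integer $q_0\ge8$ such that $2^{\lfloor q_0/4\rfloor-1}\ge4/m_1$ and $q_0\lesssim\log(2+1/m_1)$.

\begin{lem}\label{tree}
Let $j\ge q_0$ be even, and let $Y$ be a first return domain of $E^j$ with return time $r$. Then $\|\om_{j-4}\|_{Y,r}\le24\pi+1$.
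\end{lem}

\begin{proof}
The pieces $Y_t=g^tY$, $0<t\le r$, are disjoint, since they have different landing times. Put $K=\lfloor j/4\rfloor-1$ and $j_k=j-4k$, so that $j_K\in\{4,6\}$.

For $0\le k\le K$ we construct $2^k$ non-overlapping intervals $[s,s']\subset[0,r]$ of generation $k$, with $s<s'$ and $Y_s,Y_{s'}\subset E^{j_k}$. Begin with $[0,r]$. Let $[s,s']$ have generation $k<K$. During its subinterval $[s+\tau_{j_k-1},\,s+\tau_{j_k}]$ the orbit of $Y$ makes an excursion from $E^{j_k-2}$. By \eqref{doubling}, this subinterval contains two consecutive excursions from $E^{j_k-4}$. These are the children of $[s,s']$. By \eqref{times}, they begin after the moment $s+D_{j_k-4}$.

Put $i_k=j_k-4$ for $k<K$, and $i_K=0$. Let $\alpha_k$ be the average of $\|(g^s)^*\om_{i_k}\|_{Y,r}$ over the intervals $[s,s']$ of generation $k$. Apply \eqref{transport} on $Y_s$, with $p=i_k$ and $i=i_{k+1}$, up to the beginning of either child. There is enough time for this, as we have just seen. The two sums in \eqref{transport} contribute at most
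$$
 \sum_{i_{k+1}<l\le i_k}\ \sum_{s<t\le s'}\nu_l(Y_t).
$$
There are at most six values of $l$, and the $Y_t$ are disjoint. So the contributions of all the intervals of generation $k$ add up to at most $12\pi$. Averaging gives $\alpha_k\le\alpha_{k+1}+12\pi\cdot2^{-k}$. Finally, $\alpha_K\le2^{-K}\area_{E^0}E^1\le1$ by disjointness and \eqref{gap}.
\end{proof}

\begin{prop}\label{key}
Let $j\ge q_0$ be even, let $p\ge j-4$, and let $X\subset E^p$ be a piece. Suppose that $g^tX$ and $g^TX$ lie in $E^j$, where $D_p-D_{j-4}\le t<T$. Then
$$
 \|\om_p\|_{X,T}\lesssim p-j+5 .
$$
\end{prop}

\begin{proof}
Each piece $g^sX$, $s\le T$, either lies in $E^j$ or misses it. Take the least admissible $t$ and use \eqref{transport} with $i=j-4$. The first sum contributes at most $2\pi(p-j+4)$. The pieces $g^sX$ which occur in the second sum have different landing times in $E^j$, so it contributes at most $2\pi$. The piece $g^tX$ lies in a first return domain of $E^j$ with return time at most $T-t$, so Lemma \ref{tree} bounds the remaining term.
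\end{proof}

\subsection{Diameters}

Put $\De_q=\diam_{E^{q-1}}E^q$. The next statement already contains the {\it a priori} bounds of \cite{KL2}.

\begin{prop}\label{diam}
There is $q_1$ with $q_0+10\le q_1\lesssim\log(2+1/m_1)$ such that $\De_q\lesssim\log d$ for $q\ge q_1$. Moreover, if $k\ge q_1$ is odd and $k\le j\le k+5$, then $E^j$ has diameter $\lesssim\log d$ in $E^j_k$.
\end{prop}

\begin{proof}
Let $k$ be odd and $k<q\le k+5$. Put $T=D_q-D_k$. By Lemma \ref{collar}, $F=g^T:E^q_k\to E^{k-1}$ is a composition of $q-k$ maps which are $d$-fold. Its critical values lie in $E^k$, and $F^{-1}(E^k)=E^q$. By Lemma \ref{pull}(i),
\begin{equation}\label{trivial}
 \De_q\le\diam_{E^q_k}E^q\lesssim\De_k+\log d .
\end{equation}
Since $\De_1\lesssim1+1/m_1$, it follows that $\De_q\le C^q(\log d+1/m_1)$ for all $q$.

Now let $q\ge q_0+6$ and $k\in\{q-4,q-5\}$. Apply Proposition \ref{key} with $X=E^q_k$, $p=q-1$, $j=k-1$ and $t=D_q-D_{k+1}$. This is allowed, because $t\ge D_q-D_{q-3}>D_{q-1}$ by \eqref{times}. We get $\|\om_{q-1}\|_{X,T}\lesssim1$, and Lemma \ref{pull}(ii) gives
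$$
 \De_q\le C\big(\sqrt{\De_k}+\log d\big)\le\tfrac12\De_k+C'\log d .
$$
The first assertion follows by iteration, and the second from \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $U'\subset U$ are disks and $\area_UU'\le A$, then
\begin{equation}\label{radius}
 \rho_{U'}\ge(1+4\pi/A)^{1/2}\rho_U\quad\text{on }U'.
\end{equation}
To check this at a given point, normalize $U=\D$ so that the point is $0$. If $U'$ has conformal radius $r$ at $0$, its Euclidean area is at least $\pi r^2$. So its hyperbolic area is at least that of $r\D$, which is $4\pi r^2/(1-r^2)$.

Let $L^q$ be a first landing domain of $E^q$, and let $L^j\supset L^q$ be the first landing domains of $E^j$, $j\le q$. Take an odd $j\ge q_1$, and let $X$ be the image of $L^j$ under the conformal landing map $L^{j-5}\to E^{j-5}$. Then $X$ lands in $E^j$ at some moment $t\ge0$, and $g^{t+\tau_j}:X\to E^{j-1}$ has degree $d$. Proposition \ref{key}, on level $j-1$ and with $p=j-5$, gives $\area_{L^{j-5}}L^j\lesssim d$. By \eqref{radius},
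\begin{equation}\label{contract}
 \rho_{L^j}\ge e^{\kappa/d}\rho_{L^{j-5}}\quad\text{on }L^j .
\end{equation}
We may assume that $q>q_1$. Let $j\in\{q-1,q\}$ be odd. By Lemma \ref{landing} and Proposition \ref{diam}, $L^j$ has diameter $\lesssim\log d$ in a pullback of $E^{j-1}$ which is contained in $L^{j-1}$. Now apply \eqref{contract} on the levels $j-2,j-8,j-14,\dots$
\end{proof}

\subsection{Heights}

Choose a coordinate $z$ on $E^1$ in which $g$ is a univalent function of $z^d$. The Riemann map will do; for a polynomial we use the standard coordinate. The critical pieces in $E^1$ are then invariant under rotation by $2\pi/d$. Put $w=d\log z$. We call $|dw|$ the {\it flat metric} and $y=\Re w$ the {\it height}. Circles centered at $0$ have flat length $2\pi d$.

For a critical piece $X\subset E^1$ with conformal radius $r$ at $0$, put $y(X)=d\log r$. Let $y_j=y(E^j)$. This sequence is decreasing.

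\begin{lem}\label{heights}
Let $X\subset E^1$ be a piece, and let $q_1\le i\le j$.

{\rm(i)} If $X$ is not critical, then $\rho_X\gtrsim|dw|$.

{\rm(ii)} If $X$ is critical, then $X\supset\{y\le y(X)-2\}$. At the points of $X$ with $y\ge y(X)-h$, where $0\le h\le d$, we have $\rho_X\gtrsim|dw|/(1+h)$.

{\rm(iii)} On $E^j$ we have $y\le y_{j-1}+C\log d$.

{\rm(iv)} $y_i-y_j\ge\kappa\lfloor(j-i)/6\rfloor$, and $y_i-y_j\ge2\pi d\mod(E^i\sm\overline{E^j})$ if $i<j$.
\end{lem}

\begin{proof}
In (i), $X$ is disjoint from its rotation by $2\pi/d$, so $\dist(z,\partial X)\lesssim|z|/d$. The inclusion in (ii) is the Koebe $1/4$-theorem for the image of $X$ under $z^d$, which has conformal radius $r^d$. Every circle of height $\geq y(X)$ meets the complement of $X$ in a rotation invariant set, so $\dist(z,\partial X)\lesssim(1+h)|z|/d$. This proves (ii), and (iii) follows from (ii) and Proposition \ref{diam}. The first inequality in (iv) comes from \eqref{contract} at $0$, and the second is the Gr\"otzsch inequality.
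\end{proof}

\section{A priori bounds}\label{bounds sec}

By \eqref{nonstrict}, Theorem A is a consequence of the following statement.

\begin{prop}\label{main}
If $q\ge q_1+d+20$ is strict, then $\WW(E^{q-1},E^q)\lesssim d^2\sqrt{d/\log d}$.
\end{prop}

The proof occupies this section. By Proposition \ref{diam}, we may assume that $d$ is large. Let $k\in\{q-4,q-5\}$ be odd, and put
$$
 P=E^{q-1},\quad Q=E^q,\quad Q'=E^q_k,\quad \hat E=E^{q-2}_k\subset E^{q-3},\quad T=\tau_q+\tau_{q-1}.
$$
The map $F=g^T:Q'\to\hat E$ has degree $d^2$, and $\diam_{Q'}Q\lesssim\log d$. By \eqref{times}, $T>D_{q-1}$. Proposition \ref{key}, on the even level among $q-4$ and $q-5$, gives
\begin{equation}\label{third}
 \|\om_P\|_{Q',\,T+\tau_{q-2}}\lesssim1 .
\end{equation}

Let $p\le q$ be the largest strict level which is loose or satisfies $p\le q-d$. Let $b\in\{p-10,p-11\}$ be even.

Suppose first that $q-p\le d^{1/3}$. Then $p$ is loose. Lemma \ref{spare} and Proposition \ref{key} give $\|\om_P\|_{Q',T}\lesssim d^{1/3}$. So $\area_PQ'\lesssim d^{7/3}$, and $\WW(P,Q)\lesssim d^{7/3}\log d$ by \eqref{crude}. This is more than we need. From now on,
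$$
 q-p>d^{1/3}.
$$

\subsection{Critical values}

All strict levels from $p$ to $q$ have the same slack $\si$, and $T=D_{q-1}+\si$. Put $e_i=g^{D_i+\si}(0)$ for $p\le i\le q-1$. If $i+1$ is strict, then $D_i+\si=\tau_{i+1}+\tau_i$. Otherwise $i+2$ is strict and $D_i+\si=\tau_{i+2}$. In both cases $e_i\in E^{i-1}$. If $i\le q-4$, then one of the levels $i+3$, $i+4$ is strict, so $D_i+\si<\tau_{i+4}$. With (R), we obtain
\begin{equation}\label{ei}
 e_i\in E^{i-1};\qquad D_i+\si<\tau_{i+4}\ \text{ and }\ e_i\notin E^{i+4}\quad\text{for } i\le q-4 .
\end{equation}

Let $U=E^p$ and $B=E^{p+4}$. We decompose $F=G\circ\Phi$, where
$$
 \Phi=g^{D_{q-1}-D_p}:P\to U,\qquad G=g^{D_p+\si}.
$$
The map $\Phi$ is a branched covering. Its critical values are $v_i=g^{D_i-D_p}(0)$, $p<i<q$, and $G(v_i)=e_i$. Let $S$ be the set of the $v_i$. From now on, $p<i<q$.

Call the pullbacks of $B$ under $G$ that lie in $U$ {\it sheets}. By \eqref{ei} and (R), the point $0$ does not return to $B$ within time $D_p+\si$. Hence $G$ maps each sheet conformally onto $B$. We carry the height and the flat metric from $B$ to the sheets. Let $R$ be the sheet which contains $\Phi(Q')$.

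By \eqref{ei}, only boundedly many of the $e_i$ lie in $\hat E$. So we can choose a circle $\Gamma$ centered at $0$, of height between $y(\hat E)-C$ and $y(\hat E)-4$, at flat distance at least $1$ from all the $e_i$. It bounds a disk in $\hat E$. {\it We shift all heights so that $\Gamma=\{y=0\}$.} Then $y_{q-3}>0$. Put
$$
 H_0=y_{p+4}-2,\qquad H=\min\big(H_0,\sqrt{d\log d}\big),\qquad\la=d^{1/10}.
$$
By Lemma \ref{heights}, $B\supset\{y\le H_0\}$ and $H_0\gtrsim q-p>d^{1/3}$. The same lemma and \eqref{ei} give $y(e_i)\le y_{i-2}+C\log d$, and $y(e_i)\ge y_{i+4}-2$ for $i\le q-4$. Consequently, for $h\ge1$,
\begin{equation}\label{count}
 \#\{i:y(e_i)\le h\}\lesssim h,\qquad \#\{i:y(e_i)\ge H_0-h\}\lesssim h+\log d .
\end{equation}
For well separated critical values we gain a logarithm.

\begin{lem}\label{cluster}
Let $\la^2\le h\le H_0-\la$. Consider a family of disjoint flat balls in the sheets, of radii at least $\la^2$, centered at points of $S$ and contained in $\{y\le h\}$. It has $\lesssim h/\log d$ members.
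\end{lem}

\begin{proof}
Call an index $i\le q-8$ with $y(e_i)\le h$ {\it new} if the flat ball of radius $\la$ about $v_i$, in its sheet, contains no $v_l$ with $l<i$. We claim that
\begin{equation}\label{jump}
 y_i-y_{i+4}\gtrsim\log d\quad\text{for every new } i.
\end{equation}
Let $k'\in\{i+2,i+3\}$ be odd. By \eqref{ei} and Lemma \ref{collar}, the piece $g^{D_i+\si}(E^{i+4}_{k'})\ni e_i$ is not critical. By Proposition \ref{diam} and Lemma \ref{heights}(i), the piece $g^{D_i+\si}(E^{i+4})$ therefore has flat diameter $O(\log d)$. The critical values of $g^{D_{i-1}-D_p}:E^{i-1}\to U$ are the $v_l$ with $l<i$. So the ball of radius $\la$ about $v_i$ lifts conformally to a neighborhood of $\psi_i(0)$ in $E^{i-1}$. This lift contains an annulus of modulus $\gtrsim\log d$ around $\psi_i(E^{i+4})$. Hence $d\mod(E^i\sm\overline{E^{i+4}})\gtrsim\log d$, and Lemma \ref{heights}(iv) gives \eqref{jump}.

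Let $i_*$ be the smallest new index. For new $i\ge i_*+4$, the intervals $(y_{i+4},y_i)$ lie in $[0,h+2]$ and overlap at most four times. So there are $\lesssim h/\log d$ new indices.

Now start at the center of one of our balls. As long as the current index is at most $q-8$ and is not new, we can move by less than $\la$ to a point of $S$ with a smaller index. Thus each ball contains a point with a new index, or a point with index greater than $q-8$, or points with at least $\la$ different indices. By \eqref{count}, the number of balls is $\lesssim h/\log d+1+h/\la$.
\end{proof}

\subsection{The length of the circle}

Carry the hyperbolic metric of $U\sm S$ from the sheet $R$ to $B$, and write it as $\rho\,|dw|$. Since $\Phi$ is a covering over $U\sm S$,
\begin{equation}\label{dominate}
 \rho_P\le F^*(\rho\,|dw|)\quad\text{on }Q'.
\end{equation}
For $z$ with $0\le y(z)\le H/2$, let $\de(z)$ be the smaller of $H/4$ and the flat distance from $z$ to $G(S\cap R)$. By the Schwarz Lemma, $\rho\le2/\de$.

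\begin{lem}\label{length}
$\displaystyle\int_\Gamma\rho\,|dw|\lesssim\sqrt{d/\log d}$.
\end{lem}

\begin{proof}
For $1\le h\le H/4$, take a maximal $2h$-separated subset of $G(S\cap R)\cap\{|y|<h\}$, and let $N(h)$ be its cardinality. The part of $\Gamma$ where $\de<h$ has flat length $\lesssim hN(h)$. We have $N(h)\lesssim h$ by \eqref{count}, and $N(h)\lesssim h/\log d$ for $h\ge\la^2$ by Lemma \ref{cluster}. Since $\de\ge1$ on $\Gamma$, summation over dyadic scales gives
\begin{equation}\label{whitney}
 \int_\Gamma\frac{|dw|}{\de}\lesssim\frac dH+\frac H{\log d}+\la^2\lesssim\frac dH .
\end{equation}
If $H=\sqrt{d\log d}$, we are done.

Otherwise $H=H_0<\sqrt{d\log d}$. Then $q-p<d$, so $p$ is loose. Since $\Phi(0)\in R$, Lemma \ref{spare} shows that $g^tR\subset E^b$ for some $t$ with $D_p-D_{b-4}\le t<D_p+\si$. As $G$ is injective on $R$, Proposition \ref{key} gives $\area_UR\lesssim1$.

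Let $A\subset R$ be the union of the flat balls of radius $\de(z)/10$ about the points $z\in\Gamma$, carried to $R$. We group $S$ into clusters. The points $v_i$ with $y(e_i)\le1000\la^2$ or $y(e_i)\ge H-1000\la^2$ form one-point clusters. By \eqref{count}, there are $O(\la^2)$ of them. Around each remaining $v_i$ take the flat ball, in its sheet, of radius
$$
 \min\big(y(e_i),\,H-y(e_i)\big)/1000 .
$$
Select a disjoint subfamily of these balls whose threefold enlargements cover the centers. By Lemma \ref{cluster}, it has $\lesssim H/\log d$ members. The points of $S$ in each enlarged ball form a cluster.

The hundredfold enlargements still lie in their sheets, and they miss $A$. Indeed, if $v_i\in R$, then the distance from $e_i$ to $z\in\Gamma$ is at least $\max(\de(z),y(e_i))$. By the Koebe theorem, the clusters satisfy the hypothesis of Lemma \ref{BP}. Hence $\area_{U\sm S}A\lesssim H/\log d$.

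The Koebe theorem, applied to a local inverse of the universal covering of $U\sm S$, shows that $\rho\asymp\rho(z)$ on the ball of radius $\de(z)/10$ about $z\in\Gamma$. Since $\de$ is $1$-Lipschitz, Fubini's theorem gives
$$
 \int_\Gamma\rho^2\de\,|dw|\lesssim\area_{U\sm S}A\lesssim\frac H{\log d}.
$$
Combine this with \eqref{whitney} by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

The set $\Gamma'=F^{-1}(\Gamma)\subset Q'$ has at most $d^2$ components. By \eqref{dominate} and Lemma \ref{length}, its $P$-length is $\lesssim d^2\sqrt{d/\log d}$. So its $1$-neighborhood in $P$ is covered by $O(d^2\sqrt{d/\log d})$ balls of radius $2$. The points $z\in Q$ with $y(Fz)\le0$ are enclosed by $\Gamma'$. By (W), it remains to cover the set $Q_*$ of points $z\in Q$ which satisfy $y(Fz)>0$ and lie at $P$-distance greater than $1$ from $\Gamma'$.

Join $z\in Q_*$ to a point of $Q\cap F^{-1}(0)$ by a geodesic of $Q'$, and let $\gamma$ be its part up to the first meeting with $\Gamma'$. It has $Q'$-length $O(\log d)$. By the Schwarz Lemma and Lemma \ref{heights}(ii) for $\hat E$, the path $F(\gamma)$ has flat length $O(\log d)$. For the same reason, $F$ maps the $1$-neighborhood of $\gamma$ in $Q'$ to within bounded flat distance of $F(\gamma)$.

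The $P$-length of $\gamma$ exceeds $1$. By \eqref{dominate} and the bound $\rho\le2/\de$, the path $F(\gamma)$ must come within distance $O(\log d)$ of some $e_i$. So $F$ maps the $1$-neighborhood of $\gamma$ into the union $Z$ of the flat balls of radius $C\log d$ about the points $e_i$ with $|y(e_i)|\le C\log d$.

By \eqref{count}, there are $O(\log d)$ such balls. On $\hat E$, the map $g^{\tau_{q-2}}$ identifies only points with the same $z^d$, so it is $O(\log^2d)$-to-one on $Z\cap\hat E$. By \eqref{third},
$$
 \area_PF^{-1}(Z)\lesssim d^2\log^2d .
$$
By Lemma \ref{thin}, the unit $P$-ball about any point of $Q_*$ contains a part of $F^{-1}(Z)$ of area $\gtrsim1/\log d$. Hence $Q_*$ is covered by $O(d^2\log^3d)$ balls of radius $2$. This proves Proposition \ref{main} and Theorem A. \qed

\section{Twisted Fibonacci maps}\label{example sec}

In this section we prove Theorem B. The degree $d$ is large.

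\subsection{Parapuzzle}

Fix a Misiurewicz wake of the family $z^d+c$. Let $E^0=E^0(c)$ be the top piece $V^0$ of \cite[\S2.3]{KL2}, and let $g$ be the first return map to $E^0$. We will build the {\it principal} nest, in which each $\psi_j:E^j\to E^{j-1}$ is the central branch of the first return map. Put $x_j=\psi_j(0)$. We will have $x_j\notin E^j$ for all odd $j$, so this nest coincides with the Modified Principal Nest.

We use the standard description of the principal parapuzzle; see \cite{L2} for $d=2$ and \cite[\S\S2--4]{ALS} for all $d$.

\begin{Para}
Let $\La_j$ be an open parapuzzle piece of level $j$, that is, the parameter domain on which $E^1,\dots,E^j$ have given combinatorics. It is a Jordan disk. The pieces $E^0,\dots,E^j$, the first return domains of $E^{j-1}$, and the first landing domains $L\subset E^{j-1}$ of $E^j$ (including $L=E^j$) move holomorphically over it. For every such $L$, the set $\{c\in\La_j:x_j\in L\}$ is a non-empty parapuzzle piece $\La_{j+1}\Subset\La_j$ of level $j+1$.
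\end{Para}

Non-central domains $L$ always exist, because the iterated preimages of $0$ accumulate on the Julia set, which meets $E^{j-1}\sm\overline{E^j}$ when it is connected. Choose any $\La_1$ and any non-central $\La_2$. The modulus $m_1$ is bounded below on $\La_2$, so the results of \S\ref{area sec} hold there with one value of $q_1$.

\begin{prop}\label{stretch}
Suppose that $\La_{j_0+1}\subset\La_2$ has been chosen, with $x_{j_0}\notin E^{j_0}$. Then there are further non-central choices which lead to a piece $\La_q$, with $q$ even, on which $m_q\lesssim d^{-5/2}\sqrt{\log d}$.
\end{prop}

\begin{proof}[Proof of Theorem B]
Having reached $\La_q$, make the central choice $L=E^q$. Then $m_{q+1}=m_q/d$ by \eqref{nonstrict}. Make a non-central choice on level $q+1$, apply Proposition \ref{stretch} again, and continue in this way. The parapuzzle pieces have a common point $c$. Its critical orbit is bounded, and its principal nest has infinitely many non-central levels. So $z^d+c$ is not renormalizable. Its fixed points are repelling, since $c$ lies in a wake, and a non-repelling cycle of higher period would make it renormalizable.
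\end{proof}

The rest of the section proves Proposition \ref{stretch}.

\subsection{Steering the closest returns}

For $j\ge j_0$ we follow the Fibonacci rule. Over $\La_{j+1}$ we have $x_j\notin E^j$, so $\psi_j$ has $d$ inverse branches on $E^j$. Their images are non-central first return domains of $E^j$. We choose one branch $h_j:E^j\to E^j$ and put $\La_{j+2}=\{x_{j+1}\in h_j(E^{j+1})\}$. Then
\begin{equation}\label{fib}
 \psi_{j+1}=h_j\circ\psi_{j+2}\ \text{ on }E^{j+2},\qquad \tau_{j+2}=\tau_{j+1}+\tau_j,\qquad x_{j+1}=h_j(x_{j+2}).
\end{equation}
Let $z_j=h_j(0)$. Define a univalent function $\phi_j$ on $E^{j-1}$ by $\phi_j(\psi_j(z))=z^d$. Then $\phi_j(x_j)=0$ and $h_j^d=\phi_j$, where $h_j^d$ is the $d$-th power. So choosing $h_j$ means choosing a continuous $d$-th root $z_j$ of $\phi_j(0)$. By \eqref{fib}, $\phi_j=\phi_{j-1}\circ h_{j-2}$, and hence $\phi_j$ extends univalently to $E^{j-2}$. Below, $j\geq\max(j_0,q_1)+10$; the earlier branches are chosen arbitrarily.

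For functions of the parameter, write $u\sim v$ if $u/v=e^\beta$ with $\beta$ {\it continuous} and $|\beta|\lesssim\log d$. Let $\phi$ be univalent on a disk $U\ni0$. By the Koebe and Grunsky distortion theorems, the branch of
$$
 \log\frac{\phi(a)-\phi(b)}{(a-b)\,\phi'(0)}
$$
on $U\times U$ which vanishes at $(0,0)$ is $O(1+\dist_U(0,a)+\dist_U(0,b))$. (This is classical for $U=\D$. In general, apply it to the Riemann map $\D\to U$ and to its composition with $\phi$.) By Proposition \ref{diam}, we get on $\La_{j+1}$
\begin{equation}\label{koebe}
\begin{gathered}
 \phi_j(0)\sim x_j\phi_j'(0),\qquad
 h_j'(0)=\frac{z_j\phi_j'(0)}{d\,\phi_j(0)}\sim\frac{z_j}{x_j},\\
 \phi_j'(0)=\phi'_{j-1}(z_{j-2})\,h'_{j-2}(0)\sim\phi_{j-1}'(0)\,h_{j-2}'(0).
\end{gathered}
\end{equation}
The points $x_j=h_{j-1}(x_{j+1})$ and $z_{j-1}$ are at distance $O(\log d)$ in the non-critical piece $h_{j-1}(E^{j-1})$. By Lemma \ref{heights}(i), a continuous branch of the logarithm satisfies
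\begin{equation}\label{xz}
 d\log(x_j/z_{j-1})=O(\log d).
\end{equation}
Combining \eqref{koebe} and \eqref{xz}, we find
$$
 \frac{\phi_j(0)}{z_{j-1}^d}=\frac{\phi_j(0)}{\phi_{j-1}(0)}
 \sim\frac{x_j}{x_{j-1}}\cdot\frac{z_{j-2}}{x_{j-2}}\sim\frac{z_{j-1}}{z_{j-3}} .
$$

Suppose that continuous logarithms $\zeta_l$ of $z_l/z_{l-1}$ have been chosen for $l=j-1,j-2$. Then $\phi_j(0)/z_{j-1}^d=\exp(\zeta_{j-1}+\zeta_{j-2}+\beta_j)$, with $\beta_j$ continuous and $O(\log d)$. For any integer $s_j$ we may therefore choose
$$
 z_j=z_{j-1}e^{\zeta_j},\qquad \zeta_j=\frac{\zeta_{j-1}+\zeta_{j-2}+\beta_j+2\pi \mathrm i\,s_j}{d}.
$$
The first two logarithms exist because parapuzzle pieces are simply connected, and they are bounded on the next piece. If $s_j=0$ for long enough, then $|\zeta_j|\le1$. This persists as long as $|s_j|\le\sqrt{d\log d}$. From then on, the points $x_j$ have coordinates $w_j=d\log x_j$ with
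\begin{equation}\label{steer}
 w_{j+1}-w_j=2\pi \mathrm i\,s_j+O(\log d),\qquad d\log z_j=w_j+2\pi \mathrm i\,s_j+O(\log d).
\end{equation}
Since $x_j\notin E^j$ and $z_{j+1}\in E^{j+1}$, Lemma \ref{heights} gives $y_j=\Re w_j+O(\log d)$.

Put
$$
 s=\lfloor\sqrt{d\log d}\rfloor,\qquad\Theta=2\pi s,\qquad K=\lfloor\varepsilon\sqrt{d/\log d}\rfloor,
$$
where $\varepsilon>0$ is a small absolute constant. Let $I$ be so large that \eqref{steer} holds from level $I-5$ on. Let $J$ satisfy $C_1\Theta\le J-I\le C_1\Theta+2$, where $C_1$ is a large absolute constant. Put $k=J+K$ and $q=k+3$, and choose the parity of $J$ so that $q$ is even. Take
$$
 s_j=0\ \text{ for }j<J,\qquad s_j=s\ \text{ for }J\le j\le k+2 .
$$
This determines $\La_q$. Fix any $c\in\La_q$, and shift $w$ so that $w_J=0$. With suitable $\varepsilon$ and $C_1$, we obtain from \eqref{steer} and Lemma \ref{heights} that $K\Theta\le d$ and
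\begin{equation}\label{picture}
\begin{gathered}
 |w_j|\lesssim\Theta\log d\quad(I\le j\le J),\qquad
 |w_j-\mathrm i\,(j-J)\Theta|\le\Theta/100\quad(J\le j\le k+2),\\
 E^I\supset\{y<10\Theta\},\qquad E^{k+1}\supset\{y<-\Theta/2\}.
\end{gathered}
\end{equation}

\subsection{Continuation of the inverse branches}

Let $\Om_j$ be the round disk $\{y<10\Theta\}$ with radial slits removed, going outward from the points $x_{I+1},\dots,x_j$. It is star-shaped.

\begin{lem}\label{continue}
Let $I<j\le k+2$. Every branch of $g^{-\tau_j}$ near $0$ with values in $E^{j-2}$ continues to a univalent map $\Om_j\to E^{j-2}$.
\end{lem}

\begin{proof}
Let $Y$ be the corresponding pullback of $E^I$ under $g^{\tau_j}$. By \eqref{times}, $Y\subset E^{j-2}$. By \eqref{fib}, $\tau_l-D_{l-2}$ does not depend on $l\geq I$. So on $Y$,
$$
 g^{\tau_j}=g^{\tau_I}\circ(\psi_{I-1}\circ\dots\circ\psi_{j-2}).
$$
The map $g^{\tau_I}$ is univalent on the pullbacks of $E^I$, because $0$ first returns to $E^I$ at the moment $\tau_{I+1}>\tau_I$. The critical point of $\psi_l$ is sent to $g^{\tau_{l+2}}(0)=x_{l+2}$. So the branched covering $g^{\tau_j}:Y\to E^I$ has no critical values other than $x_{I+1},\dots,x_j$.
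\end{proof}

Let $\hat h_j:\Om_j\to E^{j-2}$ be the continuation of $h_j$, and let $\hat H_j:\Om_{j-1}\to E^{j-3}$ be the continuation of $h_{j-3}\circ h_{j-2}$. By \eqref{fib},
\begin{equation}\label{factor}
 \psi_{j-2}\circ\hat h_j=\hat H_j,\qquad\psi_{j-3}\circ\hat H_j=\hat h_{j-2}.
\end{equation}
Write $\hat h_j^*\rho_{E^{j-2}}=\eta_j|dw|$. By the Schwarz Lemma,
\begin{equation}\label{monotone}
 \eta_j|dw|\ge\hat H_j^*\rho_{E^{j-3}}\ \text{ on }\Om_j,\qquad
 \hat H_j^*\rho_{E^{j-3}}\ge\eta_{j-2}|dw|\ \text{ on }\Om_{j-1}.
\end{equation}

From now on, $j\ge J+K/2$. Since $K$ is much larger than $\log d$, \eqref{picture} shows that for $j\le k+2$ the rectangle
$$
 \Pi_j=\{|\Re(w-w_j)|<5\Theta,\ \ -\Theta/2<\Im(w-w_j)<5\Theta\}
$$
lies in $\Om_{j-1}$. By Proposition \ref{diam} and Lemma \ref{heights}(ii), a path in $E^{j-2}$ of flat length $O(\log d)$ joins $x_j$ to the round disk $\{y\le y_{j-2}-2\}$. Continuing radially, we join $x_j$ to $0$ within $E^{j-2}\cap\Om_{j-1}$. Therefore, for $j\le k$,
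\begin{equation}\label{agree}
 \hat H_j(x_j)=h_{j-3}(h_{j-2}(x_j))=x_{j-2},\qquad \hat h_j=h_j\ \text{ near }x_{j+2}.
\end{equation}

\subsection{Accumulation of area}

Let $B_j\subset\Pi_j$ be the flat ball of radius $\Theta/10$ about $w_j-\Theta$. By \eqref{picture}, these balls are disjoint and lie in $\Om_k\cap\{y<-\Theta/2\}$.

\begin{lem}\label{cusp}
If $J+3K/4\le j\le k$, then $\eta_j\gtrsim1/\Theta$ on $B_j$.
\end{lem}

\begin{proof}
Put $u_j=\Theta\,\eta_j(x_{j+2})$ for $J+K/2\le j\le k$. We first check that $u_j\ge d^{-C}$. By \eqref{agree}, we may compute with $h_j$, which sends $x_{j+2}$ to $x_{j+1}$. By \eqref{steer}, the points $z_j,x_{j-2},\dots,x_{j+2}$ have comparable absolute values. So \eqref{koebe} and the Koebe theorem give $|h_j'(x_{j+2})|\ge d^{-C}$. The density of $\rho_{E^{j-2}}$ at $x_{j+1}$ is $\gtrsim1/|x_{j+1}|$, because $x_{j-2}\notin E^{j-2}$. The bound on $u_j$ follows.

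Now let $j\ge J+K/2+2$. Uniformize $E^{j-3}$ by $\D$ so that the critical value $x_{j-2}$ of $\psi_{j-2}$ goes to $0$. Then $\hat H_j$ becomes a univalent function $\chi:\Pi_j\to\D$ of $w$. We have $\chi(w_j)=0$ by \eqref{agree}, and $2\Theta|\chi'(w_j)|\ge u_{j-2}$ by \eqref{monotone}. The Koebe theorem gives
$$
 |\chi|\gtrsim u_{j-2},\qquad|\chi'/\chi|\gtrsim1/\Theta\qquad\text{on }B_j\cup\{w_{j+2}\}.
$$
By \eqref{factor}, the map $\hat h_j$ is $\chi^{1/d}$ in a uniformizing coordinate of $E^{j-2}$. Put $t=\log(1/|\chi|)$, which is $O(\log d)$ on $B_j\cup\{w_{j+2}\}$. On this set,
\begin{equation}\label{cusp eq}
 \Theta\,\eta_j=\frac{\Theta\,|\chi'/\chi|}{d\sinh(t/d)}\gtrsim\frac1{\log(C/u_{j-2})}.
\end{equation}
At $w_{j+2}$ this gives $1/u_j\le C'+1/(2u_{j-2})$. So $u_j\gtrsim1$ after $O(\log d)$ steps, and the lemma follows from \eqref{cusp eq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stretch}]
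Take the $j$ with $J+3K/4\le j\le k$ which have the same parity as $k$. By \eqref{monotone} and Lemma \ref{cusp}, $\eta_k\gtrsim1/\Theta$ on each of the balls $B_j$. These balls are joined radially to $0$ within $\Om_k\cap E^{k+1}$, so $\hat h_k=h_k$ on them. Hence
$$
 \area_{E^{k-2}}h_k(E^{k+1})\gtrsim K .
$$
By \eqref{fib}, the map $\psi_{k-1}\circ\psi_k\circ\psi_{k+1}\circ\psi_{k+2}:E^{k+2}\to E^{k-2}$ coincides on $E^{k+3}$ with $h_k\circ\psi_{k+2}\circ\psi_{k+3}$. So it maps $E^{k+3}$ onto $h_k(E^{k+1})$ with degree $d^2$. The Schwarz Lemma gives $\area_{E^{q-1}}E^q\gtrsim d^2K$. By \eqref{gap},
$$
 m_q\lesssim\frac1{d^2K}\asymp\frac{\sqrt{\log d}}{d^{5/2}} .\qedhere
$$
\end{proof}

\end{document}
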